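\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{table}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Finite mutation type via affine subdiagrams]{Skew-symmetrizable cluster algebras of finite mutation type via affine subdiagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Felikson, Shapiro, and Tumarkin which classifies mutation-finite exchange matrices that are not skew-symmetric. We use neither the skew-symmetric classification, nor minimal non-decomposable diagrams, nor a computer search. The proof rests on one linear relation satisfied by affine subdiagrams. With its help, a block decomposition is built one block at a time, by moving an orbifold point through the part already constructed.
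\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

This paper contains a new proof of the classification of cluster algebras of finite mutation type whose exchange matrices are not skew-symmetric.

An exchange matrix is \emph{mutation-finite} if only finitely many matrices can be obtained from it by mutations. Fomin, Shapiro, and Thurston~\cite{FST} constructed a large family of such matrices from triangulated surfaces, and described this family in terms of \emph{block decompositions}. Felikson, Shapiro, and Tumarkin classified all mutation-finite matrices, first in the skew-symmetric case~\cite{FeST1} and then in general~\cite{FeST2}. The argument of~\cite{FeST2} builds on~\cite{FeST1}. It checks, gluing by gluing, that block decompositions survive mutations, shows by a long case analysis that a minimal non-decomposable diagram has at most seven vertices, and then searches through the small diagrams by computer. We know of no other proof in the literature.

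Our proof has two ingredients. The first is a linear relation (Lemma~\ref{null}): in a mutation-finite diagram, the null root of an affine acyclic subdiagram is orthogonal to the column of every vertex outside that subdiagram. The second is a way to read off a block decomposition directly from the matrix. In the geometric model of~\cite{FeST3}, an edge of weight $2$ signals an orbifold point. The arrows at the corresponding vertex are severely restricted, and mutations can carry the point to any side of the piece of surface found so far. The point thus serves as a probe which detects the next triangle. Only triangulations of a polygon are needed to make this precise.

To describe the exceptional diagrams, take an arrow $u\to v$ of weight $4$. A \emph{leg of type $(a,k)$} is a path $x_1,\dots,x_k$ with edges of weight $1$, attached by two arrows $v\to x_1\to u$ of weight $a$. We write $\T[(a_1,k_1),\dots,(a_m,k_m)]$ for the arrow with $m$ disjoint legs of these types and no further edges. The orientations of paths and legs do not affect the mutation class, since they can be changed by mutations at sinks and sources. The remaining terms are defined in Sections~\ref{diagrams} and~\ref{blocks}.

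\begin{theorem}[{\cite[Theorem~5.13]{FeST2}}]
\label{main}
Let $B$ be a skew-symmetrizable $n\times n$ matrix with connected diagram $S$. Suppose that $n\ge 3$ and that $B$ is not skew-symmetric. Then $B$ is mutation-finite if and only if $S$ is s-decomposable or is mutation-equivalent to one of the seven diagrams in Table~\ref{seven}.
\end{theorem}

\begin{table}[!h]
\caption{The exceptional diagrams}
\label{seven}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l||c|l|}
\hline
$\wt G_2$ & path with weights $(3,1)$ & $G_2^{(*,+)}$ & $\T[(3,2)]$\\
$F_4$ & path with weights $(1,2,1)$ & $G_2^{(*,*)}$ & $\T[(3,1),(1,1)]$\\
$\wt F_4$ & path with weights $(1,1,2,1)$ & $F_4^{(*,+)}$ & $\T[(2,3),(1,1)]$\\
 & & $F_4^{(*,*)}$ & $\T[(2,2),(1,2)]$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
Connectedness is assumed tacitly in~\cite[Theorem~5.13]{FeST2}, and it is needed (add an isolated vertex to $F_4$). It is not a restriction, because a diagram is mutation-finite exactly when all its components are.
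\end{remark}

Besides the Perron--Frobenius theorem and the fact that triangulations of a polygon are connected by flips, we use the following three results, all of which are older than~\cite{FeST2}.

\begin{theorem}
\label{known}
\begin{itemize}
\item[(a)] \cite[Theorem~8.6]{FZ2} If all weights in the mutation class of a connected diagram are at most $3$, then the class contains an orientation of a Dynkin diagram.
\item[(b)] \cite[Corollary~12.2 and Theorem~13.3]{FST} Block-decomposable quivers are mutation-finite.
\item[(c)] \cite[Section~12]{FST} The quivers $E_6^{(1,1)}=\T[(1,2),(1,2),(1,2)]$ and $E_7^{(1,1)}=\T[(1,3),(1,3),(1,1)]$ are mutation-finite.
\end{itemize}
\end{theorem}

Part~(a) is used only to find an edge of weight $4$ in Proposition~\ref{odd}. Parts~(b) and~(c) serve to show that the listed diagrams are mutation-finite. Part~(c) is usually verified by listing the two mutation classes; a categorical model for them is given in~\cite{BG}. No step of our own argument requires a computer. We do not reprove the skew-symmetric classification.

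Several of our tools have predecessors. For an edge of weight $4$, Lemma~\ref{null} is the \emph{annulus property} of Felikson and Tumarkin~\cite{FT}, who determined all coefficient rows preserving mutation-finiteness; for the affine case see also~\cite{RS}. Seven~\cite{S2} used radical vectors of double edges and non-oriented cycles to treat the exceptional skew-symmetric classes by hand, and Corollary~\ref{basic}(b) extends one of his observations. Mutation-finite acyclic diagrams were classified in~\cite{BR,S1}. Our proof of Lemma~\ref{null} is modelled on the classical defect of an affine quiver~\cite{DR}. The diagrams $\T[\,\cdots]$ are the $T_{\mathbf n,\mathbf w}$ quivers of Greenberg and Kaufman~\cite{GK}. The unfoldings in Sections~\ref{blocks} and~\ref{unfoldings} come from~\cite{FeST2}, where the exceptional ones are verified by computer. The main new step is the construction of Section~\ref{construction}.

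\medskip

The sections are arranged in the following way. Section~\ref{diagrams} fixes the language of diagrams, colors and twins. In Section~\ref{blocks} we recall the blocks and show that s-decomposable diagrams are mutation-finite. Section~\ref{affine} establishes the linear relation. In Section~\ref{construction} we construct block decompositions. In Section~\ref{unfoldings} we show that the seven exceptional diagrams are mutation-finite. Finally, in Section~\ref{classification} we classify the diagrams not covered by Section~\ref{construction} and prove Theorem~\ref{main}.

\section{Exchange matrices, mutations, and diagrams}
\label{diagrams}

Let $B=(b_{ij})$ be an integer matrix, and let $D=\mathrm{diag}(d_1,\dots,d_n)$ have positive integer diagonal entries and make $BD$ skew-symmetric. As in~\cite[Section~8]{FZ2}, we identify the \emph{diagram} of $B$ with the real skew-symmetric matrix
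$$S=(s_{ij}),\qquad s_{ij}=b_{ij}\sqrt{d_j/d_i}.$$
If $s_{ij}>0$, we draw an arrow $i\to j$ of \emph{weight} $s_{ij}^2=|b_{ij}b_{ji}|$. An edge is \emph{simple} if it has weight $1$ and \emph{double} if it has weight $4$. A double edge is written $i\Rightarrow j$.

Put $[x]_+=\max(x,0)$. The \emph{mutation} $\mu_k$ negates the $k$-th row and column, and replaces every other entry $s_{ij}$ by
\begin{equation}
\label{mut}
s_{ij}+[s_{ik}]_+[s_{kj}]_+-[-s_{ik}]_+[-s_{kj}]_+.
\end{equation}
The same rule defines the mutation of $B$, which does not change $D$. Hence $B\mapsto S$ is a bijection between the two mutation classes, and $B$ is mutation-finite if and only if $S$ is. Mutations are involutions. They preserve connectedness and commute with the reversal of all arrows.

Subdiagrams are always full, and $\sub{X}$ denotes the subdiagram spanned by $X$. Mutation at a vertex of a subdiagram commutes with restriction to it, so subdiagrams of mutation-finite diagrams are mutation-finite. The words \emph{path}, \emph{cycle}, \emph{triangle} and \emph{star} refer to subdiagrams, so these have no chords. The \emph{type} of a path is the sequence of its weights. A diagram is \emph{acyclic} if it has no oriented cycles.

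The weight of an edge $ij$ is $d_id_j$ times the square of a rational number. In particular, the product of the weights along a cycle is a square.

\begin{definition}
A diagram is \emph{two-colored} if its vertices are split into two non-empty classes (\emph{colors}) so that $s_{ij}\in\Z$ when $i,j$ have the same color, and $s_{ij}\in\sqrt2\,\Z$ otherwise. A vertex $i$ is then \emph{even} if $s_{ij}$ is even for all $j$ of the color of $i$, and \emph{odd} otherwise.
\end{definition}

If all weights lie in $\{1,2,4\}$ and weight $2$ occurs, then $S$ is two-colored by the parity of the exponent of $2$ in $d_i$.

\begin{lemma}
\label{parity}
Mutations preserve a two-coloring and the parity of every vertex.
\end{lemma}

\begin{proof}
Under $\mu_k$, an entry $s_{ij}$ is negated or changes by $0$ or $\pm s_{ik}s_{kj}$. This gives the first claim. If $i$ is even and $j$ has the color of $i$, then $s_{ik}s_{kj}$ is even for either color of $k$. So even vertices stay even, and since $\mu_k$ is an involution, odd vertices stay odd.
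\end{proof}

A \emph{weighted quiver} is a skew-symmetric integer matrix $C=(c_{ij})$ together with a positive integer \emph{mass} $w_i$ for each vertex. We regard it as the diagram $s_{ij}=\sqrt{w_iw_j}\,c_{ij}$ of the matrix $(w_ic_{ij})$. By~\eqref{mut}, the mutation $\mu_k$ adds to $c_{ij}$ the quantity
$$w_k\big([c_{ik}]_+[c_{kj}]_+-[-c_{ik}]_+[-c_{kj}]_+\big),\qquad i,j\ne k.$$
A \emph{quiver} is a weighted quiver with all masses equal to $1$.

Two distinct vertices $i,j$ are \emph{twins} if $c_{iz}=c_{jz}$ for all $z$; in particular, $c_{ij}=0$. To \emph{merge} them is to replace them by one vertex with the same row and with mass $w_i+w_j$.

\begin{lemma}
\label{twins}
Twins remain twins under mutations at other vertices. Merging twins preserves mutation-finiteness.
\end{lemma}

\begin{proof}
Both $\mu_k$ for $k\ne i,j$ and $\mu_i\mu_j$ keep $i,j$ twins. After merging, they become $\mu_k$ and the mutation at the new vertex, respectively.
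\end{proof}

\section{Block decompositions}
\label{blocks}

The blocks of~\cite{FST} and~\cite[Section~3]{FeST2} have a uniform description. Take a single arrow or an oriented triangle $x\to y\to z\to x$, written $(x,y,z)$, with entries $c_{ij}=1$ along the arrows. Mark each vertex by one of the letters $o$, $t$, $h$. A vertex marked $o$ has mass $1$ and is called an \emph{outlet}. A vertex marked $t$ is replaced by two twins of mass $1$. A vertex marked $h$ has mass $2$. The \emph{blocks} are a single vertex and the diagrams in Table~\ref{blocktable}. Every marking which contains an outlet occurs in this table.

\begin{table}[!h]
\caption{Blocks}
\label{blocktable}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
I & II & IIIa, IIIb & IV & V & \\
$o\to o$ & $(o,o,o)$ & $o\to t$, \ $t\to o$ & $(o,o,t)$ & $(o,t,t)$ & \\
\hline
$\wt{\mathrm{III}}$a, $\wt{\mathrm{III}}$b & $\wt{\mathrm{IV}}$ & $\wt{\mathrm V}_1$ & $\wt{\mathrm V}_2$ & $\wt{\mathrm V}_{12}$ & $\wt{\mathrm{VI}}$\\
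$o\to h$, \ $h\to o$ & $(o,o,h)$ & $(o,t,h)$ & $(o,h,t)$ & $(o,h,h)$ & $(t,t,h)$\\
\hline
\end{tabular}
\end{table}

\begin{definition}
Take a disjoint union of blocks, identify some disjoint pairs of outlets belonging to different blocks, and add up the matrices of the blocks. A diagram obtained in this way is \emph{s-decomposable}. It is \emph{block-decomposable} if no block with the letter $h$ is used.
\end{definition}

\begin{prop}
\label{s-finite}
Every s-decomposable diagram is mutation-finite.
\end{prop}

\begin{proof}
Replace each letter $h$ by $t$. All blocks except $\wt{\mathrm{VI}}$ turn into blocks of types I--V with the same outlets. The block $\wt{\mathrm{VI}}$, which has no outlets, turns into $(t,t,t)$. If $a,a'$, $b,b'$ and $c,c'$ are its pairs of twins, this quiver is glued from four blocks of type~II, namely $(a,b,c)$, $(a,b',c')$, $(a',b,c')$ and $(a',b',c)$. So our diagram arises from a block-decomposable quiver by merging twins, and Theorem~\ref{known}(b) and Lemma~\ref{twins} apply.
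\end{proof}

\section{Affine subdiagrams of mutation-finite diagrams}
\label{affine}

In this section $S$ is a connected mutation-finite diagram with at least three vertices.

For a connected subdiagram $A$, let $\lambda(A)$ be the Perron--Frobenius eigenvalue of the symmetric matrix $M=(|s_{ij}|)_{i,j\in A}$, and let $\delta$ be a positive eigenvector. Recall that $\lambda(A)$ strictly increases when a weight is increased. We call $A$ \emph{affine} if it is connected and acyclic and $\lambda(A)=2$. Table~\ref{afftable} lists the affine subdiagrams we need; in each case the equality $M\delta=2\delta$ is immediate.

\begin{table}[!h]
\caption{Affine subdiagrams}
\label{afftable}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
$A$ & $\delta$\\
\hline
double edge & $(1,1)$\\
non-oriented cycle with simple edges & $(1,\dots,1)$\\
path of type $(2,2)$ or $(2,1,\dots,1,2)$ & $(1,\sqrt2,\dots,\sqrt2,1)$\\
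path of type $(3,1)$ & $(\sqrt3,2,1)$\\
path of type $(1,1,2,1)$ & $(1,2,3,2\sqrt2,\sqrt2)$\\
star with three edges of weights $1,1,2$ & $2$ at the center, $(1,1,\sqrt2)$ at the leaves\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{null}
Let $A\subset S$ be connected and acyclic, and let $z\notin A$. If $\lambda(A)>2$, then $z$ is not joined to $A$. If $\lambda(A)=2$, then $s_{kz}\ge0$ for every sink $k$ of $A$, and
\begin{equation}
\label{rel}
\sum_{i\in A}\delta_i\,s_{iz}=0.
\end{equation}
\end{lemma}

\begin{proof}
Number the vertices of $A$ by $1,\dots,m$ so that all arrows of $A$ go from larger to smaller numbers. Any given sink can be numbered $1$. Call the sequence of mutations at $1,2,\dots,m$ a \emph{round}. Each vertex is a sink of $A$ when its turn comes, so a round restores $A$. A round permutes the finite mutation class of $S$, so some number $L\ge 1$ of rounds restores $S$.

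Let $r$ and $r'$ be the vector $(s_{iz})_{i\in A}$ before and after one of these rounds, and let $t_k$ be the value of $s_{kz}$ just before the mutation at $k$. This mutation negates $s_{kz}$ and adds $M_{jk}[t_k]_+$ to $s_{jz}$ for $j\ne k$. Therefore
\begin{equation}
\label{round}
r_k=t_k-\sum_{j<k}M_{kj}[t_j]_+,\qquad r'_k=-t_k+\sum_{j>k}M_{kj}[t_j]_+.
\end{equation}
Write $t=t^+-t^-$ with $t_k^\pm=[\pm t_k]_+$, and put $\lambda=\lambda(A)\ge2$. Then $r'-r=(M-2)t^++2t^-$, whence
$$\delta\cdot r'-\delta\cdot r=(\lambda-2)\,\delta\cdot t^++2\,\delta\cdot t^-\ge0.$$
The sum of these differences over the $L$ rounds is zero, so each of them is zero. Thus $\delta\cdot r$ is the same in all rounds, and $t^-=0$ in every round. If $\lambda>2$, then also $t^+=0$, so $r=0$.

Let $\lambda=2$. Then $r_1=t_1\ge0$. The sum $\theta$ of the vectors $t$ over the $L$ rounds satisfies $(M-2)\theta=0$, so $\theta=\gamma\delta$ for some number $\gamma$. Summing the first formula in~\eqref{round} over the rounds, we get
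$$L\,\delta\cdot r=\gamma\Big(\sum_k\delta_k^2-\sum_{j<k}M_{kj}\delta_k\delta_j\Big)=\gamma\Big(\delta\cdot\delta-\tfrac12\,\delta\cdot M\delta\Big)=0.\qedhere$$
\end{proof}

\begin{cor}
\label{basic}
\begin{itemize}
\item[(a)] All weights of $S$ are at most $4$. A path of type $(a,b)$ has $ab\le4$. All edges of a non-oriented triangle are simple.
\item[(b)] If $A$ is connected and acyclic and $\lambda(A)\ge2$, then no vertex outside $A$ is joined to $A$ by exactly one edge.
\end{itemize}
\end{cor}

\begin{proof}
Part (b) is immediate from Lemma~\ref{null}. An edge of weight greater than $4$ has $\lambda>2$ and is joined to a third vertex, which is impossible. The same bound holds for all mutations of $S$. A path of type $(a,b)$ becomes directed after at most one mutation at an end, and then the mutation at its middle vertex creates an edge of weight $ab$. In a triangle with arrows $i\to k\to j$ and $i\to j$, the mutation $\mu_k$ gives $s_{ij}+s_{ik}s_{kj}\le2$, so all three entries equal $1$.
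\end{proof}

Given a double edge $u\Rightarrow v$, we denote by $N$ the set of all other vertices joined to $u$ or $v$. The components of $S\setminus\{u,v\}$ are called \emph{wings}.

\begin{cor}
\label{double}
Let $u\Rightarrow v$ be a double edge of $S$.
\begin{itemize}
\item[(a)] We have $s_{vz}=s_{zu}>0$ for all $z\in N$. In particular, $u$ has no other outgoing arrow, and a path with at least three vertices has no double edge.
\item[(b)] An affine subdiagram which contains $u$ but not $v$ contains $N$.
\item[(c)] If $p\in N$ and the edge $pu$ is not simple, then $p$ is the only vertex of $N$ in its wing.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is Lemma~\ref{null} for $A=\sub{u,v}$. By (a), $u$ is a sink of $S\setminus v$ and $s_{uz}<0$ for $z\in N$, so (b) follows from the inequality in Lemma~\ref{null}. If (c) fails, take a shortest path in the wing from $p$ to $N\setminus p$. Together with $u$ it forms a non-oriented cycle with a non-simple edge. This cycle has $\lambda>2$ and is joined to $v$, contrary to Lemma~\ref{null}.
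\end{proof}

\section{Construction of block decompositions}
\label{construction}

The goal of this section is the following result.

\begin{theorem}
\label{even}
Let $S$ be a connected mutation-finite two-colored diagram with at least three vertices. If all vertices of one color are even, then $S$ is s-decomposable.
\end{theorem}

We work with weighted quivers whose vertices have mass $1$ (\emph{light}) or mass $2$ (\emph{heavy}), and use the masses as colors. Consider the condition
\begin{itemize}
\item[$(*)$] there are at least two heavy vertices, or there are a heavy vertex and an odd light vertex.
\end{itemize}
It is invariant under mutations by Lemma~\ref{parity}. In the next two statements $Q=(C,w)$ is a connected mutation-finite weighted quiver with at least three vertices which satisfies~$(*)$. By Corollary~\ref{basic}(a), we have $|c_{ij}|\le1$ whenever $i$ is heavy.

\begin{lemma}
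\label{probe}
If $p$ is heavy and there are arrows $p\to y_1$ and $p\to y_2$ with $y_1\ne y_2$, then $y_1$ and $y_2$ are light twins. The same is true for two arrows ending at $p$.
\end{lemma}

\begin{proof}
An arrow between heavy vertices is a double edge, so $y_1,y_2$ are light by Corollary~\ref{double}(a). They are not joined, by Corollary~\ref{basic}(a). Hence $A=\sub{y_1,p,y_2}$ is a path of type $(2,2)$ with sinks $y_1,y_2$. For $z\notin A$, Lemma~\ref{null} gives
$$c_{y_1z}+2c_{pz}+c_{y_2z}=0,\qquad c_{y_1z}\ge0,\quad c_{y_2z}\ge0.$$
So if $z$ is joined to $A$, then $(c_{y_1z},c_{y_2z})$ is one of $(1,1)$, $(2,0)$, $(0,2)$.

Suppose that $y_1,y_2$ are not twins, say some $z_1$ gives $(2,0)$. Then $z_1$ is light and $y_1\Rightarrow z_1$. By Corollary~\ref{double}(b) applied to $A$, the only other vertex joined to $y_1$ or $z_1$ is $p$. Any further vertex $z_2$ joined to $A$ must therefore give $(0,2)$, and in the same way $p$ is the only other vertex joined to $y_2$ or $z_2$. Thus $Q$ is $\sub{A,z_1}$ or $\sub{A,z_1,z_2}$. In both cases $p$ is the only heavy vertex and all light vertices are even, contrary to~$(*)$. The second claim follows by reversing all arrows.
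\end{proof}

A \emph{tile} is a cyclically ordered triple $\Delta=(x,y,z)$ of distinct vertices, one of which may be replaced by a blank. Its matrix $C(\Delta)$ has entries $1$ along the arrows $x\to y\to z\to x$, the arrows at a blank being omitted. A family of tiles is \emph{admissible} if each light vertex lies in at most two of its tiles and each heavy vertex lies in at most one.

\begin{prop}
\label{tiles}
If $Q$ has no light twins, then $C=\sum_{\Delta\in R}C(\Delta)$ for some admissible family $R$.
\end{prop}

\begin{proof}
Fix a heavy vertex $p$. For an admissible family $R$, put
$$U=C-\sum_{\Delta\in R}C(\Delta).$$
A vertex is \emph{closed} if it is light and lies in two tiles, or is heavy and lies in one. All other vertices are \emph{open}. An open vertex lying in a tile is an \emph{outlet}; it is necessarily light. Let $\Gamma$ be the multigraph on $R$ with one edge for each vertex shared by two tiles. We call $R$ a \emph{patch} if $p$ lies in a tile, $\Gamma$ is connected, and the rows of $U$ at all closed vertices are zero.

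Patches exist. By Lemma~\ref{probe}, there are at most one arrow $a\to p$ and at most one arrow $p\to b$. Take the single tile $(a,p,b)$, with a blank for a missing neighbor. The row of $U$ at $p$ is zero. If $a$ or $b$ is heavy, it is joined to $p$ by a double edge, and its row of $U$ is zero by Corollary~\ref{double}(a).

Let $R$ be a patch with the largest number of tiles, and suppose that $U\ne0$. Since $Q$ is connected, some vertex $e$ lying in a tile has a non-zero row of $U$. This vertex is an outlet. We will attach a new tile at $e$.

\step{Step 1: moving $p$.}
View each tile as a triangle whose sides are labeled clockwise by its entries. Glue these triangles along a spanning tree of $\Gamma$. The result is a triangulated polygon $\Pi$, whose diagonals are labeled by closed light vertices. On the boundary of $\Pi$, erase all labels except $p$ and the outlets. Now no label occurs twice. Let $V$ consist of $p$, the labels of the diagonals, and all open vertices. For a labeled triangulation $\tau$, let $C(\tau)$ be the sum of the matrices of its triangles, unlabeled sides being blanks. For the triangulation just constructed,
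\begin{equation}
\label{split}
C=C(\tau)+U\qquad\text{on } V\times V.
\end{equation}

The rows of $U$ at $p$ and at the diagonals are zero. So a mutation at one of these vertices preserves~\eqref{split}, with the same $U$ and with $C(\tau)$ mutated. Mutation of $C(\tau)$ at a diagonal is the flip of that diagonal. Mutation at $p$ turns the triangle $(a,p,b)$ into $(b,p,a)$: it reverses $a\to p\to b$ and, as $w_p=2$, changes $c_{ab}$ from $-1$ to $1$ in this triangle. When $a$ or $b$ is a side of $\Pi$, this simply interchanges $p$ with that adjacent side.

Any two triangulations are connected by flips, and any two adjacent sides lie in a common triangle of some triangulation. We conclude:
\begin{quote}
\emph{For any position of $p$ among the other sides of $\Pi$ and any triangulation $\tau$, mutations at closed vertices take $Q$ to a weighted quiver $Q'$ with $C'=C(\tau)+U$ on $V\times V$.}
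\end{quote}

\step{Step 2: the row of $e$.}
Place $p$ just before $e$, and choose $\tau$ containing a triangle $(p,e,a)$. Let $U_{ey}>0$. Then $y$ is open and $y\ne e$. The $(p,y)$ entry of $\mu_e(Q')$ is $c'_{py}+c'_{ey}$. This equals $0+U_{ey}$ if $y\ne a$, and $-1+(1+U_{ey})$ if $y=a$, so it is $U_{ey}$ in both cases. Since $p$ is heavy, $U_{ey}=1$.

Two such vertices $y$ would be light twins in $\mu_e(Q')$, by Lemma~\ref{probe}. We have not mutated at either of them, so they would be twins in $Q$ by Lemma~\ref{twins}. Hence there is at most one. The same argument with all arrows and tiles reversed applies to the negative entries. Thus the row of $U$ at $e$ coincides with the row of $C(\Delta)$ at $e$ for a tile
$$\Delta=(x,e,y),$$
where each of $x,y$ is an open vertex or a blank. The family $R\cup\{\Delta\}$ is admissible, and its graph is connected.

\step{Step 3: the rows of $x$ and $y$.}
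The vertices which become closed when $\Delta$ is added are $e$ and those of $x,y$ that are heavy or are outlets of $R$. We must check that $U$ and $C(\Delta)$ have the same rows at these vertices. By symmetry it suffices to consider $y$, that is, to prove that
\begin{equation}
\label{consistent}
U_{ez}+U_{yz}=0\qquad\text{for all open } z\ne e,y.
\end{equation}
We choose $Q'$ and an affine subdiagram $A\subset Q'$ as follows.

\smallskip
\noindent{\bf Case 1:} $y$ is heavy, and so lies in no tile of $R$. Take $\tau$ containing $(p,e,a)$, as in Step~2. Then $A=\sub{p,e,y}$ is a path of type $(2,2)$.

\smallskip
In the other two cases $y$ is an outlet, and we place $p$ just after $y$.

\smallskip
\noindent{\bf Case 2:} $y$ is the side immediately following $e$. Take $\tau$ containing a triangle $(e,y,b)$. Then $c'_{ey}=2$, and $A=\sub{e,y}$ is a double edge.

\smallskip
\noindent{\bf Case 3:} $y$ does not immediately follow $e$. Then $e$ and $y$ are opposite sides of a quadrilateral $e,a,y,b$ inscribed in $\Pi$. Take $\tau$ containing the triangles $(e,a,d)$ and $(d,y,b)$, where $d$ is a diagonal of the quadrilateral. Then $A=\sub{d,e,y}$ is a non-oriented triangle with simple edges $d\to e$, $d\to y$, $e\to y$.

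\smallskip
In each case $\delta_i\sqrt{w_i}$ is constant on $A$, so~\eqref{rel} reads $\sum_{i\in A}c'_{iz}=0$ for $z\notin A$. Each of the triangles named has exactly two sides in $A$, and so contributes $1-1=0$ to this sum at its third side. No other triangle of $\tau$ has a side in $A$. Hence $\sum_{i\in A}U_{iz}=0$ for all $z\in V\setminus A$. Since $p$ and $d$ are closed, this is~\eqref{consistent}.

Thus $R\cup\{\Delta\}$ is a patch, contrary to the choice of $R$. Therefore $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Declare heavy the vertices of a color that is entirely even. If both colors are, choose one with at least two vertices. Declare the other vertices light. Then the numbers $s_{ij}/\sqrt{w_iw_j}$ are integers, so $S$ is a weighted quiver, and it satisfies~$(*)$.

Merge pairs of light twins until none are left. The resulting weighted quiver $Q$ is connected, is mutation-finite by Lemma~\ref{twins}, and satisfies~$(*)$. It is the sum of an admissible family of tiles. This is Proposition~\ref{tiles} if $Q$ has at least three vertices; otherwise $Q$ is one arrow between two heavy vertices, which is a tile.

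Mark the light vertices of $Q$ by $o$, the merged ones by $t$, and the remaining ones by $h$. If every tile contains an $o$, then the tiles are blocks from Table~\ref{blocktable}, and they form a decomposition of $S$. A tile without an $o$ meets no other tile, so it is the whole of $Q$ and contains an $h$. As $S$ has at least three vertices, there are four possibilities:
\begin{itemize}
\item $(t,t,h)$ is the block $\wt{\mathrm{VI}}$;
\item $(h,h,t)$ is the same diagram as two blocks $\wt{\mathrm{IV}}$ glued along their simple edges;
\item $(h,h,h)$ is the same diagram as two blocks II glued along all three edges;
\item an arrow between $h$ and $t$ is the same diagram as two blocks $\wt{\mathrm{III}}$ glued at their outlets.\qedhere
\end{itemize}
\end{proof}

\section{Unfoldings of the exceptional diagrams}
\label{unfoldings}

Let $Q=(b_{ij})$ be a quiver with an automorphism $\sigma$ of prime order. For orbits $I,J$ of $\sigma$, let $B_{IJ}$ be the corresponding submatrix. Call $Q$ \emph{coherent} if $B_{II}=0$ for all $I$ and no $B_{IJ}$ has entries of both signs. The \emph{folding} of $Q$ is the matrix $(s_{IJ})$, where $s_{IJ}$ is the sum of the entries of $B_{IJ}$ divided by $\sqrt{|I||J|}$.

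If $Q$ is coherent, the mutations at the vertices of an orbit $K$ commute. Their product $\widehat\mu_K$ is an involution which preserves the symmetry $\sigma$. It negates $B_{IK}$ and $B_{KI}$. For $I,J\ne K$, it adds $B_{IK}B_{KJ}$ to $B_{IJ}$ if $I\to K\to J$, subtracts this product if $J\to K\to I$, and otherwise leaves $B_{IJ}$ unchanged. In particular, $B_{II}$ remains zero. All the submatrices have constant row sums and constant column sums, so $\widehat\mu_K$ induces the mutation $\mu_K$ of the folding.

Consequently, if $Q$ is mutation-finite and stays coherent under all sequences of the $\widehat\mu_K$, then its folding is mutation-finite. If $I$ or $J$ is a fixed vertex, then $B_{IJ}$ has constant entries, so only pairs of free orbits can violate coherence.

\begin{prop}
\label{seven-finite}
The seven diagrams in Table~\ref{seven} are mutation-finite.
\end{prop}

\begin{proof}
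The paths $\wt G_2$, $F_4$ and $\wt F_4$ are subdiagrams of $G_2^{(*,*)}$ or $F_4^{(*,*)}$, so four diagrams remain.

\step{The diagram $G_2^{(*,*)}$.}
A double edge with four legs of type $(1,1)$ is glued from two blocks IV. Merging three of these legs gives $G_2^{(*,*)}$, so Theorem~\ref{known}(b) and Lemma~\ref{twins} apply.

\step{The diagrams $G_2^{(*,+)}$ and $F_4^{(*,*)}$.}
These are the foldings of $E_6^{(1,1)}$ by a cyclic permutation of three legs and of two legs, respectively. There are only two free orbits $I,J$, and initially $B_{IJ}=\pm\mathrm{Id}$. Mutation at $I$ or $J$ negates $B_{IJ}$, and mutation at a fixed vertex adds the same integer to all its entries. So the entries of $B_{IJ}$ always differ by at most $1$, and coherence is never lost. Now apply Theorem~\ref{known}(c).

\step{The diagram $F_4^{(*,+)}$.}
This is the folding of $E_7^{(1,1)}$ by the involution which exchanges the two long legs. All quivers below are in the finite mutation class of $E_7^{(1,1)}$, so Section~\ref{affine} applies to them. There are three free orbits $\{i,i'\}$, which span a subquiver $H$. For two of them put $\eps_{ij}=b_{ij}-b_{ij'}$. If all $|\eps_{ij}|\le1$, the quiver is coherent. If $|\eps_{ij}|=1$, then $\pm B_{ij}$ is a permutation matrix, because entries $2$ and $1$ in one row are excluded by Corollary~\ref{double}(a). So if all three $|\eps_{ij}|$ equal $1$, then $H$ is a double cover of a triangle: it is either two triangles or a hexagon.

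Call the quiver \emph{bad} if all $|\eps_{ij}|=1$ and $H$ is two non-oriented triangles or an oriented hexagon. Call it \emph{good} if all $|\eps_{ij}|\le1$ and it is not bad. The initial quiver is good, as one of the $\eps_{ij}$ is zero. We show that orbit mutations take good quivers to good ones.

Mutation at a fixed vertex does not change any $\eps_{ij}$. Mutation at a free orbit $\{k,k'\}$ negates $\eps_{ik}$ and $\eps_{kj}$. It changes $\eps_{ij}$ only if $\eps_{ik}\eps_{kj}\neq0$ and this orbit is the middle of a directed path of free orbits. In that case name the vertices so that $i\to k\to j$. Then $\eps_{ij}$ increases by $1$. Moreover, $\eps_{ij}=1$ means that $i\to j$ or $j'\to i$, that is, that the quiver is bad. Hence a mutation of a good quiver has all $|\eps_{ij}|\le1$. Since mutations are involutions, it remains to prove that no mutation of a bad quiver is good. We may assume that the folding of this bad quiver is in the mutation class of $F_4^{(*,+)}$, so that all its vertices are odd by Lemma~\ref{parity}.

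Mutating a bad quiver at the middle of a directed path of free orbits gives $|\eps_{ij}|=2$. Mutating it at a sink or source orbit of $H$ gives two non-oriented triangles again.

Now mutate a bad quiver at a fixed vertex $z$. For any free orbits with $i\to z\to j$, the number $b_{iz}b_{zj}$ is added to all entries of $B_{ij}$, and $\pm B_{ij}$ must remain a permutation matrix. So $b_{iz}=b_{zj}=1$, the edge of the underlying triangle was directed from $j$ to $i$, and it gets reversed. Reversing one edge in this way changes the cover from two triangles to a hexagon or back.

If no edge is reversed, the quiver stays bad. Suppose that two edges are reversed. Then they have a common head or a common tail, so $H$ was two non-oriented triangles, and $z$ was joined to each of them by three simple edges. This contradicts~\eqref{rel}. So assume that exactly one edge is reversed. An oriented hexagon then becomes two non-oriented triangles, which is bad. Two non-oriented triangles become a hexagon, which is bad if it is oriented. If it is not oriented, then~\eqref{rel} gives $\sum_{h\in H}b_{hz'}=0$ for every fixed $z'\ne z$, both before and after the mutation. But $z$ has two arrows from $H$ and two arrows to $H$, so $\mu_z$ changes this sum by $2b_{zz'}$. Hence $b_{zz'}=0$ for all fixed $z'$, which is impossible because $z$ is odd in the folding.
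\end{proof}

\section{Classification of mutation-finite diagrams}
\label{classification}

Again $S$ is a connected mutation-finite diagram with $n\ge3$ vertices. We keep the notation $N$ and the term \emph{wing} from Section~\ref{affine}. Mutations at vertices outside $N\cup\{u,v\}$ do not change the edges at $u$ and $v$.

\begin{lemma}
\label{tail}
Let $u\Rightarrow v$, and let $x\in N$ be joined to $u$ and $v$ by simple edges. Suppose that $q\notin N\cup\{u,v\}$ is joined to $x$ by an edge of weight $a>1$. Then $a=2$. If $S$ is two-colored, then $q$ is even.
\end{lemma}

\begin{proof}
Mutating at $q$ if necessary, assume that $x\to q$. After $\mu_x$, the subdiagram $\sub{u,v,x,q}$ consists of simple arrows $u\to v$, $u\to x$, $x\to v$ and of arrows $v\to q\to x$ of weight $a$. A further mutation $\mu_q$ keeps $u\to v$ and $u\to x$ and gives $s_{vx}=a-1$. So $\sub{u,v,x}$ is a non-oriented triangle both before and after $\mu_q$, and $a=2$ by Corollary~\ref{basic}(a).

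For any other vertex $t$, the sum $s_{ut}+s_{vt}+s_{xt}$ is zero before and after $\mu_q$ by~\eqref{rel}, while $\mu_q$ changes it by $\sqrt2\,s_{qt}$. So in $\mu_x(S)$ the vertex $q$ lies on just two edges, both of weight $2$. Now apply Lemma~\ref{parity}.
\end{proof}

\subsection{Diagrams with an edge of weight $3$}

\begin{prop}
\label{three}
If $S$ has an edge of weight $3$, then it is mutation-equivalent to $\wt G_2$, $G_2^{(*,+)}$ or $G_2^{(*,*)}$.
\end{prop}

\begin{proof}
Take a connected subdiagram on three vertices containing this edge. The product of the weights of a triangle is a square, so by Corollary~\ref{basic}(a) the subdiagram is a path of type $(3,1)$ or an oriented triangle with weights $(3,3,1)$ or $(3,3,4)$. These are mutation-equivalent: mutate a directed path at its middle vertex, and then mutate at the common vertex of the edges of weight $3$. This settles the case $n=3$. For $n\ge4$ we may assume that $u\Rightarrow v$ and that some $p\in N$ is joined to $u,v$ by edges of weight $3$.

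Let $y$ be a fourth vertex joined to $\sub{u,v,p}$. By Corollary~\ref{double}(a),(c), it is joined to exactly one of $u$ and $p$. By Corollary~\ref{basic}(a), the path $A=\sub{u,p,y}$ has type $(3,1)$. Thus $\sub{u,v,p,y}$ is $G_2^{(*,*)}$ if $y\in N$, and $G_2^{(*,+)}$ otherwise.

Suppose that a fifth vertex $t$ is joined to these four. As $A$ is affine, $t\notin N$ by Corollary~\ref{double}(b). So $t$ is joined to both $p$ and $y$, by Corollary~\ref{basic}(b). Then $p$ and $y$ lie in the same wing, so $y\notin N$, and~\eqref{rel} reads $2s_{pt}+s_{yt}=0$. Hence $pt$ is simple and $yt$ is double. Lemma~\ref{tail} for the double edge $yt$, with $x=p$ and $q=u$, gives a contradiction.
\end{proof}

\subsection{Two-colored diagrams with odd vertices}

In this subsection $S$ is two-colored. Its edges between different colors have weight $2$, and all other edges are simple or double. So a vertex is odd exactly when it lies on a simple edge.

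\begin{lemma}
\label{same}
Vertices of the same color have the same parity.
\end{lemma}

\begin{proof}
Otherwise take an even vertex $x$ and an odd vertex $q$ of the same color at the least possible distance, and let $qq'$ be a simple edge. A shortest path $A$ from $x$ to $q$ has no interior vertices of their color. So $A$ is a double edge or has type $(2,1,\dots,1,2)$, and $q'\notin A$. In the relation~\eqref{rel} for $z=q'$, the terms of the interior vertices are even integers. Hence $s_{xq'}+s_{qq'}$ is even. Then $s_{xq'}$ is odd, a contradiction.
\end{proof}

\begin{lemma}
\label{both}
If all vertices of $S$ are odd and $u\Rightarrow v$, then $N$ contains vertices of both colors.
\end{lemma}

\begin{proof}
Call the color of $u$ and $v$ white and the other color black. Since $u$ is odd, $N$ contains a white vertex. Suppose that it contains no black one, and let $u,x_1,\dots,x_k$ be a shortest path from $u$ to a black vertex, so that $k\ge2$. If $k\ge3$, mutate at $x_k$ if necessary to make the path $x_{k-2},x_{k-1},x_k$ directed, and then mutate at $x_{k-1}$. This joins $x_{k-2}$ to $x_k$ without changing $N$. So we can reduce to $k=2$. Then the edge $ux_1$ is simple by Corollary~\ref{double}(a), and Lemma~\ref{tail} shows that $x_2$ is even, a contradiction.
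\end{proof}

\begin{prop}
\label{odd}
If all vertices of $S$ are odd, then $S$ is mutation-equivalent to $F_4$, $\wt F_4$, $F_4^{(*,+)}$ or $F_4^{(*,*)}$.
\end{prop}

\begin{proof}
The only two-colored Dynkin diagram without even vertices is $F_4$. So by Theorem~\ref{known}(a) we may assume that $S$ has a double edge $u\Rightarrow v$, say a white one. Choose a white vertex $z\in N$ joined to $u$ by a simple edge, a black vertex $p\in N$ (Lemma~\ref{both}), and a simple edge $pp'$. By Corollary~\ref{double}(c), the wing $W_p$ of $p$ meets $N$ only in $p$.

\step{Step 1: $N=\{z,p\}$.}
Suppose that $t$ is a third vertex of $N$. If $t$ is joined to $z$, then $\sub{u,z,t}$ is a non-oriented triangle which misses $p$, contrary to Corollary~\ref{double}(b). Otherwise $\sub{u,z,t,p}$ is a star with $\lambda\ge2$, and $p'$ is joined to it by exactly one edge, contrary to Corollary~\ref{basic}(b). Thus there are exactly two wings, $W_p$ and the wing $W_z$ of $z$.

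\step{Step 2: the wings.}
The wing $W_p$ is black. Otherwise a shortest path in $\sub{u,W_p}$ from $u$ to another white vertex has type $(2,1,\dots,1,2)$ and misses $z$, contrary to Corollary~\ref{double}(b). The wing $W_z$ is white. Otherwise a shortest path in $\sub{p,u,W_z}$ from $p$ to another black vertex has type $(2,1,\dots,1,2)$, and $p'$ is joined to it by exactly one edge.

So $pu$ and $pv$ are the only edges between different colors. By Lemma~\ref{both}, all edges inside the wings are simple. Also, all triangles inside the wings are oriented. Indeed, a non-oriented triangle containing $z$ or $p$ would be joined to $u$ by exactly one edge. Any other non-oriented triangle would yield a double edge inside a wing after one mutation outside $N\cup\{u,v\}$.

\step{Step 3: five and six vertices.}
If $n=5$, then $S=\T[(2,2),(1,1)]$. The argument so far applies also to $\wt F_4$, which is mutation-finite by Proposition~\ref{seven-finite} and has five vertices, all odd. Hence $S$ is mutation-equivalent to $\wt F_4$.

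Let $n\ge6$, and take a sixth vertex $t$ joined to one of $z,p,p'$. If $t\in W_z$, then the six vertices span $F_4^{(*,*)}$. If $t\in W_p$, then $t$ is joined to $p'$, since otherwise $\sub{p,u,p',t}$ would be an affine star missing $z$. If $t$ is joined to $p$ as well, then $\mu_t$ removes the edge $pp'$, and we exchange the names of $t$ and $p'$. So we may assume that $p,p',t$ is a path, and then the six vertices span $F_4^{(*,+)}$.

\step{Step 4: there is no seventh vertex.}
In both cases of Step~3, deleting $v$ from the six vertices leaves a path $A$ of type $(1,1,2,1)$. It is
$$t,z,u,p,p'\qquad\text{or}\qquad t,p',p,u,z,$$
with $\delta=(1,2,3,2\sqrt2,\sqrt2)$. A seventh vertex $y$ joined to these six lies in one wing and not in $N$. So it is joined to $A$ by simple edges, all ending in that wing. By~\eqref{rel}, some non-empty signed sum of the coordinates of $\delta$ in this wing is zero. The sets of coordinates in the wings are $\{1,2\}$ and $\{2\sqrt2,\sqrt2\}$ in the first case, and $\{1,2,3\}$ and $\{\sqrt2\}$ in the second. The only vanishing sum is $\pm(1+2-3)$. It gives $s_{ty}=s_{p'y}\ne0$, so $\sub{t,p',y}$ is a non-oriented triangle in $W_p$, contrary to Step~2.
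\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The listed diagrams are mutation-finite by Propositions~\ref{s-finite} and~\ref{seven-finite}. Conversely, let $B$ be mutation-finite. Then so is $S$, and its weights are at most $4$.

If weight $3$ occurs, apply Proposition~\ref{three}. If weight $2$ occurs and weight $3$ does not, then $S$ is two-colored. By Lemma~\ref{same}, either one color is entirely even and Theorem~\ref{even} applies, or all vertices are odd and Proposition~\ref{odd} applies.

Finally, suppose that all edges are simple or double. Since $B$ is not skew-symmetric, there is an arrow $u\to v$ with $d_u\ne d_v$. The ends of a simple edge have equal $d_i$, so $u\Rightarrow v$. Take $z\in N$. The edges $zu$ and $zv$ have the same weight by Corollary~\ref{double}(a), and they cannot both be simple. So $\sub{u,v,z}$ is an oriented triangle of double edges. For any other vertex $t$, the relation~\eqref{rel} gives
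$$s_{ut}+s_{vt}=s_{vt}+s_{zt}=s_{zt}+s_{ut}=0,$$
so $t$ is not joined to this triangle. Hence $S$ is the triangle itself, which is glued from two blocks of type~II. \qed

\end{document}
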